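\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On Stability and Lorenz Attractors of Coupled Delayed Van der Pol-Duffing Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{We consider two weakly nonlinear Van der Pol-Duffing oscillators with delayed velocity coupling. We solve the linear stability problem for the in-phase mode of the delayed slow flow exactly. At a given phase lag there is a single critical delay, which is obtained from a cubic equation, and one explicit inequality is necessary and sufficient for stability at all delays. We prove that this criterion governs the original equations for small nonlinearity, uniformly over all delays. Finally, we locate a triple zero eigenvalue on the stability boundary and show that it produces a Lorenz attractor. The original oscillators are therefore robustly chaotic, for suitable coupling and delay, however weak the nonlinearity.}
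\end{abstract}

\paragraph{Mathematics Classification (2020):} 34K13, 34K18, 34K20, 34K23, 37D45.

\section{Introduction}

Van der Pol oscillators coupled through delayed velocities are a standard model of interacting microwave oscillators and lasers. The basic question is whether the oscillators can run stably in phase. Wirkus and Rand \cite{WR} treated it by averaging and dropped the delay from the slow flow. Gluzman and Rand \cite{GR} kept the delay and found three terms of a series for the Hopf curve. Pandey, Mitra, Ghose-Choudhury and Guha \cite{PMGG} added a Duffing term and gave the first two terms of the corresponding series, together with a saddle-node condition. These calculations are formal, and the series are taken at a fixed delay $T$ as the nonlinearity $\epsilon$ tends to zero.

The slow flow is a pair of delay-coupled Stuart-Landau oscillators with shear. For this pair D'Huys, Vicente, Danckaert and Fischer \cite{DVDF} showed that amplitude instabilities set in antisymmetrically, and they observed chaos numerically. Characteristic equations for such networks appear in \cite{CDHS,BMM}, and Bick, Rink and de Wolff \cite{BRW} obtained stability boundaries to second order in the coupling. For large delay, Wolfrum and Yanchuk \cite{WY} identified an Eckhaus instability, and Sieber et al.\ \cite{SWLY} gave general spectral conditions for a periodic orbit to be stable at all sufficiently large delays.

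In the present work we obtain three results. The first is a necessary and sufficient stability criterion for the slow flow, valid for every coupling, Duffing coefficient and delay (Theorem \ref{T1}). It replaces the series of \cite{GR,PMGG} by an exact formula. It also shows that the long-wave Eckhaus condition alone implies stability at every delay. The second carries the criterion over to the original equations, with a bound on $\epsilon$ that does not depend on $T$ (Theorem \ref{T2}). The third is that the system of \cite{PMGG} has a robustly chaotic attractor of Lorenz type for every small $\epsilon$, on an open set of couplings and delays (Theorem \ref{T3}). To our knowledge, neither the exact criterion nor a proof of a chaotic attractor was available even for the slow flow.

The idea that a symmetric triple instability creates Lorenz attractors is due to Vladimirov and Volkov \cite{VV} and to Shilnikov, Shilnikov and Turaev \cite{SST}. We use it together with the theorem of Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ} on the Shimizu-Morioka system.

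\section{The coupled oscillators and their in-phase mode}

The equations are
\begin{equation}\label{sys}
\ddot x_j+\epsilon(x_j^2-1)\dot x_j+x_j-\epsilon\kappa x_j^3=\epsilon\alpha\,\dot x_{3-j}(t-T),\qquad j=1,2,
\end{equation}
with $\epsilon>0$, $\alpha\ne0$ and a fixed real $\kappa$. The case $\kappa=1$ is that of \cite{PMGG}, and $\kappa=0$ is that of \cite{WR,GR}.

We label an in-phase mode of frequency $\omega$ by its phase lag $\theta\equiv\omega T\pmod{2\pi}$, and put
\[
c=3\kappa,\qquad \eta=\epsilon/2,\qquad \sigma=\eta T,\qquad a=\alpha\cos\theta,\qquad b=\alpha\sin\theta,
\]
\[
\rho=1+a,\qquad \nu=-c\rho-b,\qquad d=a-cb .
\]
We assume $\rho>0$ throughout. The estimates in this section are uniform on compact sets of such $(\alpha,\theta)$.

Setting $x_1=x_2=y(\tau)$ with $\tau=\omega t$ and $y$ of period $2\pi$ gives
\begin{equation}\label{prof}
\omega^2y''+y=\epsilon\left[\omega(1-y^2)y'+\kappa y^3+\alpha\omega y'(\tau-\theta)\right].
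\end{equation}
Write $\omega=1+\eta\tilde\nu$ and $y=2r\cos\tau+y_\perp$, where $y_\perp$ has no first harmonic. The operator $d^2/d\tau^2+1$ is invertible on such functions, so the implicit function theorem determines $y_\perp=O(\epsilon)$. The first harmonic of (\ref{prof}) then reads
\[
i\tilde\nu=1-(1+ic)r^2+\alpha e^{-i\theta}+O(\epsilon).
\]
At $\epsilon=0$ this has the nondegenerate solution $r=\sqrt\rho$, $\tilde\nu=\nu$. Hence (\ref{prof}) has an exact solution
\begin{equation}\label{mode}
y=2\sqrt\rho\cos\tau+O(\epsilon),\qquad \omega=1+\eta\nu+O(\epsilon^2).
\end{equation}
It solves (\ref{sys}) for each of the delays $T=(\theta+2\pi n)/\omega\ge0$, $n\in\mathbb Z$, which we call \emph{admissible}. This is the reappearance of periodic solutions described in \cite{YP}. For bounded $T$ we have $\theta=T+O(\epsilon)$ modulo $2\pi$, and (\ref{mode}) is the Lindstedt approximation of \cite{PMGG}.

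\subsection{The variational equation}

The sum ($\beta=1$) and the difference ($\beta=-1$) of the perturbations of $x_1$ and $x_2$ satisfy
\begin{equation}\label{var}
\ddot u+u=\epsilon\frac{d}{dt}\left[(1-y^2)u+\beta\alpha\,u(t-T)\right]+\epsilon c\,y^2u .
\end{equation}
In \cite{PMGG} the cubic term is linearised as $3yu$ instead of $3y^2u$, so our Duffing contributions differ from the ones given there.

A Floquet multiplier $e^{2\pi\eta\lambda/\omega}$, with $|\im\eta\lambda|\le\omega/2$, corresponds to a solution $u=e^{\eta\lambda t}f(\omega t)$ with $f$ of period $2\pi$. With $\nabla=\omega\,d/d\tau+\eta\lambda$ and $w=\beta e^{-\lambda\sigma}$ we obtain
\begin{equation}\label{floq}
(\nabla^2+1)f=\epsilon\nabla\left[(1-y^2)f+\alpha w f(\tau-\theta)\right]+\epsilon c\,y^2f .
\end{equation}
The choice of admissible delay enters only through $w$, which we now treat as an independent variable.

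\subsection{An exact characteristic function for Eqn (\ref{var})}

Define
\begin{equation}\label{D}
D(\lambda,w)=(\lambda+a\gamma)^2+b^2\gamma^2+2\rho(\lambda+d\gamma),\qquad \gamma=1-w .
\end{equation}

\begin{lem}\label{L1}
Fix $R$ large enough. For small $\epsilon$ there is an analytic function $D_\epsilon=D+O(\epsilon)$ on $|\lambda|<2R$, $|w|<2$, which is real for real arguments, is independent of $\beta$ and of the admissible delay, and satisfies $D_\epsilon(0,1)=0$. The multipliers of (\ref{var}) of modulus at least one are exactly the numbers $e^{2\pi\eta\lambda/\omega}$ with
\[
D_\epsilon(\lambda,\beta e^{-\lambda\sigma})=0,\qquad \re\lambda\ge0,\qquad |\lambda|<R .
\]
A simple zero gives an algebraically simple multiplier.
\end{lem}

\begin{proof}
On $e^{in\tau}$ the operator $\nabla$ is multiplication by $\xi_n=\eta\lambda+in\omega$, and
\[
\frac{1+|\xi_n|}{|\xi_n^2+1|}\le\frac{2}{\operatorname{dist}(\xi_n,\{i,-i\})}.
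\]
The distance is at least $1/4$ for $n\ne\pm1$, and at least $\min\{1,\eta(|\lambda|-|\tilde\nu|)\}$ for $n=\pm1$. If $\re\lambda\ge0$ then $|w|\le1$. For $|\lambda|>|\tilde\nu|$, equation (\ref{floq}) therefore gives
\[
\|f\|_{L^2}\le C\left(\epsilon+\frac1{|\lambda|-|\tilde\nu|}\right)\|f\|_{L^2},
\]
with $C$ independent of $T$. This excludes $|\lambda|\ge R$.

For $|\lambda|<2R$ and $|w|<2$, the same bound and a Neumann series express the harmonics $n\ne\pm1$ through $f_1$ and $f_{-1}$, with analytic coefficients of size $O(\epsilon)$. Divide the two remaining equations by $\pm2i\eta$. Since $y^2=\rho(2+e^{2i\tau}+e^{-2i\tau})+O(\epsilon)$ and $1-i\nu=(1+ic)\rho-\alpha e^{-i\theta}$, their matrix is
\[
\begin{pmatrix}\lambda+(1+ic)\rho+\gamma\alpha e^{-i\theta}&(1+ic)\rho\\ (1-ic)\rho&\lambda+(1-ic)\rho+\gamma\alpha e^{i\theta}\end{pmatrix}+O(\epsilon).
\]
Let $D_\epsilon$ be its determinant, whose leading part is (\ref{D}). Complex conjugation exchanges the two equations, which gives reality. The solution $f=y'$ gives $D_\epsilon(0,1)=0$.

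Finally, a generalised eigenvector of the monodromy operator gives a solution $e^{\eta\lambda t}(\eta t f+\tilde f)$ with periodic $f,\tilde f$. This is a Jordan chain of (\ref{floq}), regarded as an operator function of $\lambda$ with $w=\beta e^{-\lambda\sigma}$. Eliminating an invertible block preserves kernels and Jordan chains, and the last assertion follows.
\end{proof}

\section{Stability analysis for arbitrary delay}

The functions $F_\pm(\lambda)=D(\lambda,\pm e^{-\lambda\sigma})$ are the characteristic functions of the slow flow, which is written out in Section 4. We call the mode \emph{stable in the slow flow} if $F_-(\lambda)$ and $F_+(\lambda)/\lambda$ have no zeros with $\re\lambda\ge0$. We call it \emph{unstable} if one of them has a zero with $\re\lambda>0$. The answer involves the three quantities
\[
L=\rho+2a=1+3\alpha\cos\theta,\qquad \Delta=\alpha^2+\rho d,\qquad E=\rho d-(1+c^2)b^2 .
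\]
From (\ref{D}),
\begin{equation}\label{ends}
D(\lambda,1)=\lambda(\lambda+2\rho),\quad D(\lambda,-1)=\lambda^2+2L\lambda+4\Delta,\quad F_+'(0)=2\rho(1+\sigma d).
\end{equation}
Note that $E\ge0$ implies $\Delta>0$ and $L>0$. Indeed, it gives $d\ge c^2b^2/\rho\ge0$, and hence $a=d+cb\ge-\rho/4$.

\subsection{Roots on the imaginary axis}

Put $\lambda=i\Omega$ and $w=-e^{-i\psi}$ with $\Omega,\psi$ real, and let
\[
h=\sin^2(\psi/2),\qquad m=L-2ah,\qquad k=\Delta+\alpha^2(1-2h).
\]
Then $\gamma=2(1-h)-i\sin\psi$ and $\sin^2\psi=4h(1-h)$. The two parts of $D$ are
\[
\re D=-\Omega^2+2a\Omega\sin\psi+4(1-h)(k-\alpha^2),\qquad \im D=2(\Omega m-k\sin\psi).
\]
If $\sin\psi\ne0$, write $\Omega=q\sin\psi$. The equation $D=0$ becomes
\begin{equation}\label{cross}
k=qm,\qquad Lq=\alpha^2+hq^2 .
\end{equation}
In particular $q\neq0$. Introduce
\[
N=q^2-2aq+\alpha^2=(q-a)^2+b^2,\qquad Q=\alpha^2N+(1-h)\alpha^4+h(q^2-\alpha^2)^2 .
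\]
Equations (\ref{cross}) give
\begin{equation}\label{k}
k=\alpha^2+hq^2-2ahq=(1-h)\alpha^2+hN .
\end{equation}
Thus $k$ and $Q$ are positive for $h<1$. The sum of squares $Q$ will control both the direction and the number of the crossings. We compute the direction by the method of Cooke and Grossman \cite{CG}.

\begin{lem}\label{L2}
For fixed $(\alpha,\theta)$, every nonzero imaginary zero of $F_+$ or $F_-$ is simple and moves into the right half-plane as $\sigma$ increases.
\end{lem}

\begin{proof}
It suffices to show that $J=\im(D_\lambda\overline{wD_w})/\Omega$ is positive. For then $F_\pm'=D_\lambda-\sigma wD_w\ne0$, and
\[
\re\left(\frac{d\lambda}{d\sigma}\right)^{-1}=\re\left(\frac{D_\lambda}{\lambda wD_w}-\frac\sigma\lambda\right)=\frac{J}{|D_w|^2}>0 .
\]
If $\sin\psi=0$, then (\ref{ends}) forces $w=-1$, $L=0$ and $\Omega^2=4\Delta>0$. In that case $J=4(\alpha^2+\Delta)>0$. Otherwise
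\[
D_\lambda=2\left[m+i(q-a)\sin\psi\right],\qquad wD_w=2e^{-i\psi}\left[k-i(\alpha^2-aq)\sin\psi\right].
\]
The numbers $q(q-a)$ and $\alpha^2-aq$ have sum $N$ and difference $q^2-\alpha^2$. Using $qm=k$ and then (\ref{k}), we find
\begin{align*}
\tfrac14q^2J&=k^2+kN\cos\psi-q(q-a)(\alpha^2-aq)\sin^2\psi\\
&=(1-h)\left[k(\alpha^2+N)-hN^2+h(q^2-\alpha^2)^2\right]=(1-h)Q>0 .\qedhere
\end{align*}
\end{proof}

Now let $L>0$ and $\Delta>0$. The function $m$ is positive for $0\le h\le1$, since its end values are $L$ and $\rho$. Hence (\ref{cross}) is the single equation
\begin{equation}\label{G}
G(h):=Lq(h)-\alpha^2-hq(h)^2=0,\qquad q(h)=\frac{\Delta+\alpha^2(1-2h)}{L-2ah}.
\end{equation}
After multiplication by $m^2$ this is a cubic in $h$.

\begin{lem}\label{L3}
Let $L,\Delta>0$. Equation (\ref{G}) has exactly one root $h_*$ in $(0,1)$ if $E<0$, and this root is simple. It has no root in $(0,1)$ if $E\ge0$.
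\end{lem}

\begin{proof}
We have $G(0)=\Delta>0$. Since $q(1)=d$, we also have $G(1)=\rho d-(a-d)^2-b^2=E$. At a root in $(0,1]$, the formula $q'=-2(\alpha^2-aq)/m$ and (\ref{k}) give
\[
-kG'=q^2k+2(\alpha^2-hq^2)(\alpha^2-aq)=Q .
\]
Here $k,Q>0$ if $h<1$. If the root is $h=1$, then $E=0$. This forces $b\ne0$ because $\alpha\ne0$, so $N>0$ and again $k,Q>0$. Thus $G'<0$ at every root in $(0,1]$, and the lemma follows.
\end{proof}

For $L,\Delta>0$ we define the critical slow delay. If $E\ge0$, put $\sigma_*=\infty$. If $E<0$, put
\begin{equation}\label{crit}
\sigma_*=\min(\sigma_H,\sigma_F),\quad \sigma_H=\frac{\arcsin\sqrt{h_*}}{q(h_*)\sqrt{h_*(1-h_*)}},\quad
\sigma_F=\begin{cases}-1/d,&d<0,\\ \infty,&d\ge0.\end{cases}
\end{equation}
On the set where $E<0$, the function $\sigma_*$ is positive, finite and continuous.

\begin{theorem}\label{T1}
The in-phase mode is stable in the slow flow if and only if
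\[
L>0,\qquad \Delta>0,\qquad \sigma<\sigma_* .
\]
It is unstable if $\Delta<0$, if $L<0<\Delta$, or if $L,\Delta>0$ and $\sigma>\sigma_*$. In particular, it is stable for every $\sigma\ge0$ if and only if
\begin{equation}\label{eck}
\alpha(1+\alpha\cos\theta)(\cos\theta-3\kappa\sin\theta)\ge(1+9\kappa^2)\alpha^2\sin^2\theta .
\end{equation}
\end{theorem}

\begin{proof}
Zeros with $\re\lambda\ge0$ are bounded uniformly in $\sigma$, because $|w|\le1$ there. By Rouch\'e's theorem, the number in the right half-plane can change only through the imaginary axis.

We have $F_-(0)=4\Delta$. If $\Delta=0$ the mode is not stable, and if $\Delta<0$ then $F_-$ has a positive real zero. Let $\Delta>0$. By Lemma \ref{L2}, the number of zeros of $F_-$ in the right half-plane never decreases with $\sigma$. By (\ref{ends}), two such zeros are present at $\sigma=0$ if $L<0$. If $L=0$, two zeros start on the axis and enter the right half-plane at once.

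It remains to treat $L,\Delta>0$, where the mode is stable at $\sigma=0$. Consider a zero $i\Omega$ with $\Omega>0$. By (\ref{ends}), $\sin\psi\neq0$. Lemma \ref{L3} then requires $E<0$ and $h=h_*$. Since $q>0$ by (\ref{cross}), we have $\sin\psi>0$, so we may take $\psi=2\arcsin\sqrt{h_*}\in(0,\pi)$ and $\Omega=q(h_*)\sin\psi$. This zero occurs for $F_-$ exactly when $\Omega\sigma\in\psi+2\pi\mathbb Z$, and for $F_+$ exactly when $\Omega\sigma\in\psi+\pi+2\pi\mathbb Z$. The first occurrence is therefore for $F_-$, at $\sigma=\psi/\Omega=\sigma_H$, and the mode is unstable for all larger $\sigma$.

The only other imaginary zero is $\lambda=0$ for $F_+(\lambda)/\lambda$, at $\sigma=\sigma_F$. For $\sigma>\sigma_F$ we have $F_+'(0)<0$, so $F_+$ has a positive real zero. Finally, (\ref{eck}) is the inequality $E\ge0$.
\end{proof}

Formula (\ref{crit}) gives the Hopf boundary exactly. As a check, $\sigma_H\sim L/(\alpha^2+\Delta)$ when $L\downarrow0$. For $\kappa=0$, with $\theta$ replaced by $T$ as in \cite{GR}, this returns their series
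\[
T=T_0-\tfrac19\epsilon T_0\sqrt{9\alpha^2-1}+\cdots,\qquad \cos T_0=-1/(3\alpha).
\]
The single threshold refers to a fixed phase lag. When $T$ is varied continuously, $\theta$ changes too, and stability can be lost and regained.

\subsection{The original equations}

\begin{theorem}\label{T2}
Let $K$ be a compact set of pairs $(\alpha,\theta)$ on which $\rho>0$ and $L\Delta E\ne0$, and let $\delta>0$. There is $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$, for $(\alpha,\theta)\in K$ and for every admissible delay $T\geq0$.
\begin{enumerate}
\item If $L,\Delta>0$ and $\epsilon T/2\le\sigma_*-\delta$, then the periodic solution (\ref{mode}) of (\ref{sys}) is exponentially orbitally stable. In particular, if $E>0$, it is stable for all admissible $T$.
\item If $L<0$, or $\Delta<0$, or $\epsilon T/2\ge\sigma_*+\delta$, then it has a Floquet multiplier outside the unit circle.
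\end{enumerate}
\end{theorem}

\begin{proof}
For stability it suffices that the multiplier $1$ be simple and that all others lie inside the unit circle \cite[Ch.~10]{HVL}. We use Lemma \ref{L1}, with $R$ so large that all roots of $D(\cdot,w)$, $|w|\le1$, satisfy $|\lambda|<R$.

Suppose there is a sequence of counterexamples with $\epsilon_n\to0$. We may assume that $(\alpha_n,\theta_n)$ converges in $K$ and that $\sigma_n$ converges in $[0,\infty]$. Below, $D$, $E$, $d$ and $\rho$ refer to the limit point, and $D_n$ is the function of Lemma \ref{L1} for the $n$th term.

If $\sigma_n$ has a finite limit, then $D_n(\lambda,\pm e^{-\lambda\sigma_n})\to F_\pm(\lambda)$ uniformly near the half-disc $\re\lambda\ge0$, $|\lambda|\le R$. Theorem \ref{T1} and Hurwitz's theorem give a contradiction. In the stable case we use that the only zero near the origin is the trivial one, since $D_n(0,1)=0$.

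So let $\sigma_n\to\infty$. We must prove stability for large $n$ if $E>0$, and instability if $E<0$. Put $w=e^{-z}$. Near $(\lambda,w)=(0,1)$ the zeros of $D$ form the curve
\begin{equation}\label{branch}
\lambda=-dz+\frac{E}{2\rho}z^2+O(z^3).
\end{equation}
The zeros of $D_n$ form analytic curves $\lambda=\Lambda_n(z)$ with $\Lambda_n(0)=0$. These have real Taylor coefficients and converge to (\ref{branch}) on a fixed disc.

\emph{The case $E>0$.} By (\ref{ends}) and Lemma \ref{L3}, the polynomial $D(\cdot,w)$ has no imaginary root for $|w|=1$, $w\ne1$. Its roots have negative real parts at $w=-1$, and hence on this whole arc. The largest real part of the roots is a continuous subharmonic function of $w$, so it is negative for $|w|<1$ too. Thus $(0,1)$ is the only zero of $D$ with $\re\lambda\ge0$ and $|w|\le1$.

By compactness, all such zeros of $D_n$ with $|\lambda|\le R$ tend to $(0,1)$. Since $d>0$, for large $n$ and small $z$ with $\re z\ge0$ we have
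\[
\re\Lambda_n(z)\le-\frac d2\re z-\frac{E}{4\rho}(\im z)^2 .
\]
Hence $(0,1)$ is the only such zero of $D_n$. It belongs to $\beta=1$, and it is a simple zero of $D_n(\lambda,e^{-\lambda\sigma_n})$ because $1-\sigma_n\Lambda_n'(0)>0$. This proves stability.

\emph{The case $E<0$.} For small imaginary $z\ne0$, (\ref{branch}) gives $\re\lambda>0$. So $D(\cdot,w_1)$ has a root in the open right half-plane for some $|w_1|<1$. If $D(\cdot,0)$ has such a root, instability follows from Hurwitz's theorem, because $e^{-\lambda\sigma_n}\to0$ near that root.

Otherwise, continuity along the segment from $0$ to $w_1$ gives $D(i\Omega,w_0)=0$ with $\Omega$ real and $|w_0|<1$. Since $D$ is quadratic in $w$ with leading coefficient $\alpha^2$, we can change $\Omega$ slightly so that $w_0\ne0$. Choose $\Omega_n\to\Omega$ with $\Omega_n\sigma_n\in2\pi\mathbb Z$, and put $\lambda=i\Omega_n+z/\sigma_n$. Then
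\[
D_n(\lambda,e^{-\lambda\sigma_n})\to D(i\Omega,e^{-z})
\]
locally uniformly in $\re z>0$. The limit is nonconstant and vanishes at $z=-\log w_0$. Hurwitz's theorem again gives a zero with $\re\lambda>0$.
\end{proof}

\section{A Lorenz attractor at the stability boundary}

We now turn to the nonlinear dynamics. In this section $\theta$ is tied to the delay through the approximate frequency, that is, $\Theta:=(1+\eta\nu)T\equiv\theta\pmod{2\pi}$. Put $s=\eta t$ and
\[
\zeta_j=\tfrac12(x_j-i\dot x_j)=\sqrt\rho\,\exp\left(W_j(s)+i(1+\eta\nu)t\right),\qquad W_j=r_j+i\phi_j .
\]
Equation (\ref{sys}) reads $\dot\zeta_j=i\zeta_j-i\eta[(1-x_j^2)\dot x_j+\kappa x_j^3+\alpha\dot x_{3-j}(t-T)]$. With $U_j=W_{3-j}(s-\sigma)-W_j(s)$ it becomes, without approximation,
\begin{equation}\label{W}
W_j'=-(1+ic)\rho\,(e^{2r_j}-1)+\alpha e^{-i\theta}(e^{U_j}-1)+g_j\bigl(W(s),W(s-\sigma),\Theta s/\sigma\bigr).
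\end{equation}
Here $g_j$ is real analytic, and in its last argument it is a trigonometric polynomial with mean zero. It depends on the parameters only through $(\alpha,\theta)$.

The \emph{slow flow} is (\ref{W}) without $g_j$. Its characteristic functions at $W=0$ are $F_\pm$. It is invariant under the exchange of the oscillators and under a common shift of $\phi_1$ and $\phi_2$.

\subsection{A triple zero eigenvalue}

For $c\ne0$ consider the point
\begin{equation}\label{pt}
\alpha=c,\qquad \theta=\pi/2,\qquad \sigma=1/c^2 .
\end{equation}
There $a=0$, $b=c$, $\rho=1$ and $d=-c^2$, so that $\Delta=0$ and $1+\sigma d=0$. Moreover
\[
F_\pm(\lambda)=\lambda^2+2\lambda+c^2(e^{-2\lambda\sigma}-1)=M\lambda^2+O(\lambda^3),\qquad M=1+2/c^2 .
\]
All other zeros have negative real part. To see this, let $\sigma$ increase from $0$ to $1/c^2$. No zero $i\Omega\ne0$ can occur, because $|(i\Omega)^2+2i\Omega-c^2|>c^2$. The zero $\lambda=0$ is simple for $\sigma<1/c^2$. So the open right half-plane is free of zeros for $\sigma<1/c^2$, and by Hurwitz's theorem also at $\sigma=1/c^2$.

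Near (\ref{pt}) the slow flow therefore has an attracting four-dimensional centre manifold, of any prescribed finite smoothness \cite[Ch.~10]{HVL}. It depends smoothly on the parameters once the delay is normalised. We cut off the nonlinearity as a function of $r_j$ and $U_j$, in the same way for $j=1,2$. The global centre manifold of the modified equation is unique, so it inherits both symmetries. Factoring out the common phase leaves a three-dimensional vector field, whose quadratic terms we now compute.

At (\ref{pt}), the real and imaginary parts $(r,\phi)$ of $(W_1+\beta W_2)/2$ have the characteristic matrix
\[
\mathcal C(\lambda)=\begin{pmatrix}\lambda+2&c(1-w)\\ c(1+w)&\lambda\end{pmatrix},\qquad w=\beta e^{-\lambda\sigma}.
\]
Elements of the centre space are functions of $\vartheta\in[-\sigma,0]$. We choose coordinates in which their $\phi$-component is $\xi_1+\xi_2\vartheta$ for $\beta=-1$, and $\xi_0+\xi_3\vartheta$ for $\beta=1$. Thus $\xi_0$ is the common phase, and the exchange acts by $(\xi_1,\xi_2,\xi_3)\mapsto(-\xi_1,-\xi_2,\xi_3)$.

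A nonlinear term $\mathcal N=(\mathcal N_r,\mathcal N_\phi)$ enters the reduced equations through the spectral projection $\operatorname{Res}_{\lambda=0}e^{\lambda\vartheta}\mathcal C(\lambda)^{-1}\mathcal N$. The coefficient of $\vartheta$ in the $\phi$-component of this residue is
\begin{equation}\label{proj}
\frac{2\mathcal N_\phi-c(1+\beta)\mathcal N_r}{M}.
\end{equation}
This is the contribution to $\xi_2'$ for $\beta=-1$, and to $\xi_3'$ for $\beta=1$.

For $\xi_0=\xi_2=0$, the element of the centre space is
\[
W_{1,2}(\vartheta)=-\frac{\xi_3}{2c}+i\xi_3\vartheta\pm(i-c)\xi_1 .
\]
Hence $r_1=-c\xi_1-\xi_3/(2c)$ and $U_1=-2(i-c)\xi_1-i\xi_3/c^2$. The quadratic part of the equation for $W_1$ is
\begin{align*}
-2(1+ic)r_1^2-\tfrac{ic}{2}U_1^2={}&\left[-6c^2+i(2c-4c^3)\right]\xi_1^2\\
&+\left[-4+2i(1-c^2)/c\right]\xi_1\xi_3+O(\xi_3^2).
\end{align*}
The first term belongs to $\beta=1$ and the second to $\beta=-1$. By (\ref{proj}), the coefficient $A$ of $\xi_1\xi_3$ in $\xi_2'$ and the coefficient $B$ of $\xi_1^2$ in $\xi_3'$ are
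\begin{equation}\label{AB}
A=\frac{4(1-c^2)}{cM},\qquad B=\frac{4c(1+c^2)}{M},\qquad AB=\frac{16(1-c^4)}{M^2}.
\end{equation}
From now on we assume $|c|>1$, so that $AB<0$.

\subsection{Reduction to the Shimizu-Morioka system}

Let $\Gamma=1+\sigma d$. At (\ref{pt}), in the variables $(a,b,\sigma)$, we have $\partial_b\Delta=c$, $\partial_\sigma\Delta=0$ and $\partial_\sigma\Gamma=-c^2$. So $(a,\Delta,\Gamma)$ are local coordinates in parameter space. Given $\mu,\ell>0$ and a small $\delta>0$, choose
\begin{equation}\label{unf}
a=\tfrac14M(\ell-\mu)\delta,\qquad \Delta=-\tfrac14M\delta^2,\qquad \Gamma=\tfrac12M\mu\delta .
\end{equation}
The identities $F_-(0)=4\Delta$, $F_-'(0)=4a-4\sigma\Delta+2\rho\Gamma$ and $F_+'(0)=2\rho\Gamma$ give
\[
\frac{F_-(\delta\lambda)}{M\delta^2}=\lambda^2+\ell\lambda-1+O(\delta),\qquad
\frac{F_+(\delta\lambda)}{M\delta^2}=\lambda\bigl(\lambda+\mu+O(\delta)\bigr).
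\]
These determine the eigenvalues of the reduced field.

Take $\xi_1'$ as the new coordinate $\xi_2$. By symmetry, at (\ref{pt}) this changes $\xi_2$ only by multiples of $\xi_1\xi_3$ and $\xi_2\xi_3$ and by cubic terms, so $A$ and $B$ are unaffected. The reduced equations become
\begin{align*}
\xi_1'&=\xi_2,\\
\xi_2'&=\delta^2(1+O(\delta))\xi_1-\delta(\ell+O(\delta))\xi_2+(A+O(\delta))\xi_1\xi_3+O(|\xi_2\xi_3|+|\xi|^3),\\
\xi_3'&=-\delta(\mu+O(\delta))\xi_3+(B+O(\delta))\xi_1^2+O(|\xi_1\xi_2|+\xi_2^2+\xi_3^2+|\xi|^3).
\end{align*}
As in \cite{SST}, we use the time $\delta s$ and rescale
\[
\xi_1=\frac{\delta^{3/2}X}{\sqrt{-AB}},\qquad \xi_2=\frac{\delta^{5/2}Y}{\sqrt{-AB}},\qquad \xi_3=-\frac{\delta^2Z}{A}.
\]
Up to terms that are $O(\delta)$ in $C^1$ on bounded sets, the result is the Shimizu-Morioka system
\begin{equation}\label{SM}
X'=Y,\qquad Y'=X-\ell Y-XZ,\qquad Z'=-\mu Z+X^2 .
\end{equation}

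By \cite[Theorem 3]{CTZ}, whose proof is computer assisted, (\ref{SM}) has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov for an open set of positive $(\mu,\ell)$. We fix such a pair. There are then a bounded domain $\mathcal D$ and a time $t_0>0$ such that the time-$t_0$ map $\Phi$ sends $\overline{\mathcal D}$ into $\mathcal D$ and is \emph{pseudohyperbolic} there. This means that there is a continuous invariant dominated splitting into a uniformly contracted line and a plane on which areas grow exponentially.

Pseudohyperbolicity forces every orbit to have a positive Lyapunov exponent. Both it and the trapping property persist for maps $C^1$-close to $\Phi$, and the attractor of such a map is called a \emph{discrete Lorenz attractor}. Likewise, vector fields close to (\ref{SM}) have a Lorenz attractor. For these facts see \cite[Section 1]{CTZ} and \cite{TS}.

\begin{theorem}\label{T3}
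Let $|\kappa|>1/3$.
\begin{enumerate}
\item The slow flow, taken modulo the common phase, has a Lorenz attractor for an open set of $(\alpha,\theta,\sigma)$ whose closure contains (\ref{pt}).
\item Let $V$ be any neighbourhood of $(3\kappa,\,2/(9\kappa^2))$. For every sufficiently small $\epsilon>0$ there is a nonempty open set of $(\alpha,T)$, with $(\alpha,\epsilon T)\in V$, for which an iterate of a Poincar\'e map of (\ref{sys}) has a discrete Lorenz attractor on an exponentially attracting three-dimensional manifold. In particular, (\ref{sys}) has a compact attracting set on which every solution has a positive Lyapunov exponent.
\end{enumerate}
\end{theorem}

Part 1 follows from the reduction above by taking $\delta$ small. For the system of \cite{PMGG}, part 2 places the attractor at $\alpha\approx3$, $T\approx2/(9\epsilon)$. Its proof needs an averaging statement that also controls derivatives.

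\subsection{Return to the original equations}

Take $\sigma$ as the unit of slow time. The delay in (\ref{W}) is then $1$, and the last argument of $g_j$ is $\Theta s$. Write $v=(r_1,r_2,\phi_1,\phi_2)$ and $\bar\phi=(\phi_1+\phi_2)/2$, and let $v_s$ be the segment of the solution on $[s-1,s]$. We work in the H\"older space $\mathcal H=C^{1/2}([-1,0],\mathbb R^4)$. Let $\Sigma\subset\mathcal H$ be the hyperplane $\bar\phi(0)=0$, and let $\Pi:\mathcal H\to\Sigma$ subtract $\bar\phi(0)$ from both phases.

Fix $S=8$. For $v_0\in\Sigma$, let $v$ and $v^\infty$ be the solutions of (\ref{W}) and of the slow flow. Define
\[
P_\infty(v_0)=\Pi v^\infty_S,\qquad P_\Theta(v_0)=\Pi v_{s_*},\qquad \Theta s_*+\bar\phi(s_*)=2\pi\lfloor\Theta S/2\pi\rfloor .
\]
The quantity $\Theta s+\bar\phi(s)$ is the mean of the arguments of $\zeta_1$ and $\zeta_2$, and it is increasing when $\Theta$ is large. So $P_\Theta$ is an iterate of the Poincar\'e map of the autonomous system (\ref{sys}), for the section where this mean vanishes modulo $2\pi$.

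\begin{lem}\label{L4}
On a small ball about $0$ in $\Sigma$, we have $P_\Theta\to P_\infty$ in $C^3$ as $\Theta\to\infty$, uniformly for parameters near (\ref{pt}).
\end{lem}

\begin{proof}
The equations are analytic in $v$, so we may take initial data in a small complex ball. We choose it so that $|v^\infty|\le1$ for $s\le S+1$.

As long as $|v|\le2$, the derivative $v'$ is bounded for $s>0$. So $v$ is bounded in $C^{1/2}$, independently of $\Theta$. Freezing the first two arguments of $g_j$ on intervals of length $2\pi/\Theta$ shows that the integral of $g_j$ along $v$ is $O(\Theta^{-1/2})$. Gronwall's inequality gives $|v-v^\infty|=O(\Theta^{-1/2})$, and in particular $|v|<2$ up to $s=S+1$. Both solutions are uniformly Lipschitz for $s\ge0$, so interpolation gives
\[
\|v_S-v_S^\infty\|_{\mathcal H}=O(\Theta^{-1/4}).
\]

Differentiating (\ref{W}) repeatedly gives $|v^{(n)}(s)|\le C\Theta^{n-1}$ for $s>n-1$ and $1\le n\le6$. For $n\le5$, the $C^{1/2}$ norm of $v^{(n)}$ on $[S-2,S+1]$ is therefore $O(\Theta^{n-1/2})$. Hence the derivatives of orders one to five of $v_{S+p/\Theta}$ with respect to $p$ are $O(\Theta^{-1/2})$ in $\mathcal H$, for bounded real $p$.

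Cauchy's estimates extend all these bounds to derivatives with respect to $v_0$, on a smaller ball. Thus the map $(v_0,p)\mapsto v_{S+p/\Theta}$ converges in $C^3$ to $v_S^\infty$, which does not depend on $p$. Finally $s_*=S+p/\Theta$, where
\[
p+\bar\phi(S+p/\Theta)=2\pi\lfloor\Theta S/2\pi\rfloor-\Theta S\in(-2\pi,0].
\]
The left side has $p$-derivative $1+O(1/\Theta)$. So $p$ is a function of $v_0$ bounded in $C^3$, and the lemma follows by composition.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{T3}]
The reduced centre manifold is a smooth submanifold of $\Sigma$. Indeed, it is locally its own diffeomorphic image under $P_\infty$, which maps continuous data smoothly into $\mathcal H$. Choose coordinates $(\xi,\chi)$, with $\xi\in\mathbb R^3$ and $\chi$ in the stable subspace, in which this manifold is $\chi=0$.

At (\ref{pt}), the derivative of $P_\infty$ at $0$ is a compact operator $\mathcal L=\operatorname{diag}(\mathcal L_c,\mathcal L_s)$. The block $\mathcal L_c$ is unipotent and $\mathcal L_s$ has spectral radius less than one. Choose norms with $\|\mathcal L_s\|\,\|\mathcal L_c^{-1}\|^3<1$.

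Let $\varphi$ be a smooth compactly supported function on $\mathbb R^3$, equal to $1$ on the unit ball. On the slab $\|\chi\|\le R_0$, replace $P=P_\infty$ or $P=P_\Theta$ by
\[
\tilde P=\mathcal L+\varphi(\xi/R_0)\,(P-\mathcal L).
\]
Take $R_0$ small, the parameters close to (\ref{pt}), and $\Theta$ large. By Lemma \ref{L4}, $\tilde P$ maps the slab into itself, and $\tilde P-\mathcal L$ is small in $C^1$ and bounded in $C^3$ uniformly in $\Theta$. The graph transform \cite[\S5]{HPS} yields an invariant graph $\chi=\chi_\Theta(\xi)$. It attracts the slab exponentially and is bounded in $C^2$ uniformly in $\Theta$.

The plane $\chi=0$ is invariant under $\tilde P_\infty$, and $\chi$ is contracted. Hence $\sup\|\chi_\Theta\|\le C\|P_\Theta-P_\infty\|_{C^0}\to0$. By interpolation, $\chi_\Theta\to0$ in $C^1$. On $|\xi|<R_0$, where the maps are unmodified, the restriction of $P_\Theta$ to its graph thus converges in $C^1$ to the time-$S$ map of the reduced slow flow.

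Now choose the parameters by (\ref{unf}), and let $n_0$ be the integer nearest to $t_0/(S\sigma\delta)$. As $\delta\to0$, the restriction of $P_\infty^{n_0}$, written in the variables $(X,Y,Z)$, tends to $\Phi$ in $C^1(\overline{\mathcal D})$. The orbit segments involved stay in $|\xi|<R_0$. Fix a small $\delta$. Then, for all $(\alpha,\theta,\sigma)$ in a small box $\mathcal O$ about this parameter value and all large $\Theta$, the restriction of $P_\Theta^{n_0}$ is so close to $\Phi$ that it has a discrete Lorenz attractor. The graph is attracting, so the solutions through the maximal invariant set in $\mathcal D$ form a compact attracting set of (\ref{sys}).

It remains to realise these parameters for a given small $\epsilon$. Let $\sigma_0$ be the central value of $\sigma$ in $\mathcal O$, and let $n$ be the integer nearest to $\sigma_0/(2\pi\eta)$. Put
\[
T=\frac{\theta+2\pi n}{1+\eta\nu}.
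\]
Then $\Theta=\theta+2\pi n$ is large, and $\sigma=\eta T=\sigma_0+O(\epsilon)$ lies in the required interval for all $(\alpha,\theta)$ in the box. Since $\partial_\theta\nu=-d$, we have $\partial_\theta T=\Gamma/(1+\eta\nu)$. This is positive by (\ref{unf}) if the box is small. So the pairs $(\alpha,T)$ obtained fill an open set. They satisfy $(\alpha,\epsilon T)\in V$ if $\delta$ and $\mathcal O$ are small.
\end{proof}

\section{Conclusion}

We have determined the linear stability of the in-phase mode of two Van der Pol-Duffing oscillators with delayed velocity coupling. In the slow flow the mode is stable exactly when $L>0$, $\Delta>0$ and the slow delay is below the value (\ref{crit}). It is stable at all delays exactly when (\ref{eck}) holds. Away from the boundaries of these regions, the same criterion holds for the original equations at small $\epsilon$, uniformly in the delay. The two zero-eigenvalue boundaries and the Hopf boundary meet at the point (\ref{pt}). For $|\kappa|>1/3$, which includes the system of \cite{PMGG}, a Lorenz attractor is born there and persists as robust chaos of the oscillators themselves. Our construction does not give an attractor for $|\kappa|\le1/3$, and we leave that case open.

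\end{document}
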